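\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\DL}{\mathcal{D}(L)}
\newcommand{\eps}{\varepsilon}

\title{\bf Parabolic systems and generalized Dirichlet forms:\\ a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent R.-C. Zhu proved existence, uniqueness, an energy bound and a uniform bound for the backward system
$$(\partial_t+L)u+f(\cdot,\cdot,u,\nabla u\,\sigma)=0,\qquad u_T=\phi,$$
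in which $L$ is a diffusion operator with measurable coefficients that may be degenerate and non-sectorial, and $f$ is monotone in $u$ and Lipschitz in the gradient. We give a short, self-contained proof of this theorem. The uniform bound comes from one test function and the solution from one Yosida approximation. Finite measures and Lebesgue measure are treated together, and the additional hypotheses previously imposed for Lebesgue measure are not needed.
\end{abstract}

\noindent{\footnotesize{\bf Keywords}: quasi-linear parabolic systems, generalized Dirichlet forms, monotone nonlinearity, maximum principle, Yosida approximation}

\section{Introduction}

This note is about the backward parabolic system
\begin{equation}\label{pde}
(\partial_t+L)u+f(\cdot,\cdot,u,Du)=0\ \text{ on }[0,T]\times\R^d,\qquad u_T=\phi,
\end{equation}
for an $\R^l$-valued function $u$. Here $Du=\nabla u\,\sigma$, and $L$ acts on each component as the operator associated with the form
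\begin{equation}\label{form}
\E(u,v)=\int\Big(\langle Du,Dv\rangle+\langle (b+\hat b)\sigma,Du\rangle v+cuv\Big)dm .
\end{equation}
The matrix $\sigma$ may degenerate, and the drift $b\sigma$ is only square integrable, so $\E$ need not satisfy a sector condition. The function $f(t,x,y,z)$ is Lipschitz in $z$. In $y$ it is continuous and monotone, with arbitrary growth.

For smooth coefficients, Pardoux and Peng \cite{PP} related (\ref{pde}) to backward stochastic differential equations (BSDE). Bally, Pardoux and Stoica \cite{BPS} solved it for symmetric $L$ with measurable coefficients. Zhu \cite{Z} extended their work to the forms (\ref{form}), which arise in Stannat's theory of generalized Dirichlet forms \cite{St}. The first main result of \cite{Z}, Theorems 3.8 and 3.11 there, states that (\ref{pde}) has a unique generalized solution and bounds its energy and its supremum in terms of $\phi$ and $f(\cdot,\cdot,0,0)$. This is the theorem that we prove. The martingale representation theorem of \cite{Z} and its applications to BSDE are separate results, which need a further hypothesis, and we do not reprove them.

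The proof in \cite{Z} follows \cite{BPS} and has three long parts. First, the uniform bound is deduced from semigroup relations for $|u|^2$ and $|u|$, which require a theory of weak solutions with $L^1$ data (Appendix C and Lemma 3.7 there). Second, for finite $m$, the solution is built by four nested approximations of $f$, each with its own passage to the limit (Appendix A). Third, Lebesgue measure is reached through exponential weights, assuming that $\sigma$ is bounded, that a Sobolev inequality holds, and a condition (H6) on the form domain. The infinite dimensional sequel \cite{Z2} uses the same semigroup relations. Later work of Klimsiak \cite{Kl} allows measure data, but concerns nonlinearities that do not involve the gradient. We know of no later simplification of the proof in \cite{Z}.

We replace the first part by one inequality. For a weight $\rho$ that vanishes on a given ball of $\R^l$,
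$$((\lambda-L)u,\rho(u)u)\ge c_1\int\rho(u)|Du|^2dm .$$
Its right-hand side controls the whole matrix $Du$, so it absorbs the gradient dependence of $f$ even for systems. We replace the second part by one Yosida approximation of $f$ in $y$. The usual convergence proof needs the nonlinear term to be bounded in $L^2(0,T;L^2)$, while the hypotheses give only a bound in $L^1(0,T;L^2)$. We deal with this by letting the Yosida parameter depend on time, in inverse proportion to the size of $f$. The third part disappears, because the total mass of $m$ is never used.

The underlying methods are classical. Testing with a truncation of the solution goes back to Stampacchia \cite{Sta}. For bounded forms, invariance criteria close to our maximum principle are due to Arendt, Dier and Ouhabaz \cite{ADO} and to Dier \cite[Theorem 3.1]{Di}. The identity (\ref{ims}) is a variant of the IMS localization formula \cite[Section 3.1]{CFKS}. For the Yosida approximation and its Cauchy estimate see Brezis \cite{Br}. It was applied to forward-backward equations by Hu \cite{Hu}. The closest use we know is by Li and Zhang \cite{LZ}, for scalar $G$-BSDE whose generator grows at most linearly in $y$ with coefficients square integrable in time; our Lemma \ref{yos} is the vector form of parts of their Lemma 3.1. The construction of linear solutions, the Picard iteration and the exponential change of unknown are as in \cite{BPS,Z}. All these steps are proved below. Apart from basic functional analysis, we use only Brouwer's theorem and the variation of constants formula.

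Section 2 contains the hypotheses on $L$, the inequality above and the linear theory. Section 3 treats (\ref{pde}), first for Lipschitz and then for monotone $f$. The main result is Theorem \ref{main}.

\section{Preliminaries}

Let $m$ be a Borel measure on $\R^d$ that is finite on compact sets. Let $\sigma:\R^d\to\R^d\otimes\R^k$, $b,\hat b:\R^d\to\R^d$ and $c:\R^d\to[0,\infty)$ be measurable, and suppose that $a=\sigma\sigma^*$, $ab$, $a\hat b$ and $c$ are locally $m$-integrable. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean product and norm of vectors and matrices, and $(\cdot,\cdot)$ and $\|\cdot\|_2$ for those of $L^2=L^2(m)$, whatever the target space. Bilinear forms act on vector-valued functions by summation over components. For a function space $X$, $bX$ is the set of its bounded elements. We pass to a.e.\ convergent subsequences without comment when using dominated convergence.

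The following four conditions are in force throughout.

\medskip\noindent(A1) The operator $Du=\nabla u\,\sigma$, defined on $C_0^\infty=C_0^\infty(\R^d)$, is closable in $L^2$. Its closure is again denoted by $D$, and the domain of the closure, with the graph norm, by $F^a$.

\medskip\noindent(A2) There are $c_1\in(0,1]$ and $c_2\ge0$ such that the form
$$\A(u,v)=\int\Big(\langle Du,Dv\rangle+\langle\hat b\sigma,Du\rangle v+(c+c_2+1)uv\Big)dm,\qquad u,v\in C_0^\infty,$$
satisfies
\begin{equation}\label{coer}
c_1\|Du\|_2^2+\|u\|_2^2\le\A(u,u)=:\|u\|_F^2 .
\end{equation}
The completion $F$ of $C_0^\infty$ in this Hilbert norm is a subspace of $L^2$, and $\A$ extends to a bounded bilinear form on $F$.

\medskip\noindent(A3) $|b\sigma|\in L^2$, and for some $\alpha\ge0$ we have $\int\langle b\sigma,D(u^2)\rangle dm\ge-\alpha\|u\|_2^2$ for all $u\in C_0^\infty$.

\medskip
By (\ref{coer}), $F\subset F^a$. Put $\lambda=c_2+1+\alpha/2$ and
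$$\B(u,v)=\int\langle b\sigma,Du\rangle v\,dm+\frac\alpha2(u,v),\qquad u\in F^a,\ v\in bF^a .$$
The form (\ref{form}) extends to $F\times bF$ as $\E=\A+\B-\lambda(\cdot,\cdot)$.

\medskip\noindent(A4) $(L,\DL)$ generates a $C_0$-semigroup $(P_t)$ on $L^2$ with $\|P_tv\|_\infty\le C_T\|v\|_\infty$ for $t\le T$ and $v\in bL^2$. Moreover $b\DL\subset bF$, every element of $bF$ is the limit in $F$ of a uniformly bounded sequence from $\DL$, and $\E(u,v)=-(Lu,v)$ for $u,v\in b\DL$.

\begin{remark}\label{compare}
(i) These conditions are implied by (A1)--(A4) of \cite{Z}, where $\A$ is called $\E^{a,\hat b}_{c_2+1}$; the constant $c_1$ can always be decreased. That paper also assumes that $(P_t)$ is a positive $C_0$-semigroup on $L^1$ and that $c$ is form bounded. We do not use this.

(ii) In \cite[Theorem 3.11]{Z}, (A2) is replaced by a condition (A2$'$). It includes $|\hat b\sigma|\in L^d+L^\infty$, $c\in L^{d/2}+L^\infty$ and $\|u\|_{2^*}\le\mathrm{const}\,\|Du\|_2$ on $C_0^\infty$, where $1/2^*=1/2-1/d$. Together with (A1), this implies (A2). Indeed, the $L^d$ part of $|\hat b\sigma|$ can be taken to have small norm, so H\"older's inequality gives a constant $c_3$ with
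$$\Big|\int\langle\hat b\sigma,Du\rangle v\,dm\Big|\le\|Du\|_2\big(\tfrac14\|Dv\|_2+c_3\|v\|_2\big),\qquad\int cu^2dm\le c_3\big(\|Du\|_2^2+\|u\|_2^2\big).$$
Hence (A2) holds with $c_1=1/2$, $c_2=c_3^2$ and $F=F^a$.
\end{remark}

\subsection{Coercivity Estimates}

Let $\Psi$ be a smooth map on $\R^l$ with $\Psi(0)=0$ and bounded first derivatives. If $u_n\in(C_0^\infty)^l$ and $u_n\to u$ in $(F^a)^l$, then $\Psi(u_n)\to\Psi(u)$ and $\Psi'(u_n)Du_n\to\Psi'(u)Du$ in $L^2$. Thus $\Psi(u_n)\to\Psi(u)$ in $F^a$, and the chain rule $D\Psi(u)=\Psi'(u)Du$ holds. Taking $\Psi$ bounded and equal to the identity on the range of a given $w\in bF^a$, we see that $w$ is the limit in $F^a$ of a uniformly bounded sequence from $C_0^\infty$. So (A3) and dominated convergence give
\begin{equation}\label{Bpos}
\B(w,w)\ge0,\qquad w\in bF^a .
\end{equation}
In the same way, approximating $v$ as in (A4) gives
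\begin{equation}\label{gen}
((\lambda-L)u,v)=\A(u,v)+\B(u,v),\qquad u\in b\DL,\ v\in bF .
\end{equation}

Given $R>0$, choose a smooth convex function $\theta$ on $[0,\infty)$ that vanishes on $[0,R]$, is positive on $(R,\infty)$ and has slope $1/2$ on $[2R,\infty)$. For $y\in\R^l$ set
$$\rho(y)=\frac{\theta(|y|)\theta'(|y|)}{|y|},\qquad\eta(y)=\rho(y)y=\nabla\big(\tfrac12\theta(|y|)^2\big),$$
with $\rho(0)=0$. The function $\rho$ is smooth and $|y||\nabla\rho(y)|$ is bounded, so $\eta$ is Lipschitz. Convexity gives $\theta(r)\le r\theta'(r)$, and therefore
\begin{equation}\label{theta}
\theta(|y|)^2\le\langle y,\eta(y)\rangle,\qquad0\le\rho(y)\le\theta'(|y|)^2\le\tfrac14 .
\end{equation}

\begin{lemma}\label{key}
For $u\in(b\DL)^l$,
$$((\lambda-L)u,u)\ge\|u\|_F^2,\qquad((\lambda-L)u,\eta(u))\ge c_1\int\rho(u)|Du|^2dm .$$
\end{lemma}

\begin{proof}
The first inequality follows from (\ref{Bpos}) and (\ref{gen}). For the second we compare $u$ with the scalar function $w=\theta(|u|)$. For any $u\in(F^a)^l$, the chain rule and (\ref{theta}) give
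\begin{equation}\label{lower}
\sum_i\eta^i(u)Du^i=w\,Dw,\qquad\langle u,\eta(u)\rangle\ge w^2 .
\end{equation}
For bounded $u$ it follows that $\B(u,\eta(u))\ge\B(w,w)\ge0$. By (\ref{gen}), it remains to prove that for all $u\in F^l$
\begin{equation}\label{claim}
\eta(u)\in F^l\quad\text{and}\quad\A(u,\eta(u))\ge c_1\int\rho(u)|Du|^2dm .
\end{equation}

First let $u\in(C_0^\infty)^l$. By (\ref{lower}), the first order terms of $\A(u,\eta(u))$ and $\A(w,w)$ are equal, and the zero order term of the former is at least that of the latter. Since $\A(w,w)\ge c_1\|Dw\|_2^2$, we get
$$\A(u,\eta(u))\ge\int\Big(\langle Du,D\eta(u)\rangle-(1-c_1)|Dw|^2\Big)dm .$$
Put $\xi=\sum_iu^iDu^i/|u|$, with $\xi=0$ where $u=0$. Then $|\xi|\le|Du|$ and $Dw=\theta'\xi$. By the chain rule the integrand equals
$$\rho|Du|^2+(c_1\theta'^2+\theta\theta''-\rho)|\xi|^2,$$
where $\rho$ is evaluated at $u$ and $\theta,\theta',\theta''$ at $|u|$. As $\theta'^2\ge\rho$ and $\theta\theta''\ge0$, this is at least $\rho|Du|^2-(1-c_1)\rho|\xi|^2\ge c_1\rho|Du|^2$. So (\ref{claim}) holds for such $u$.

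To pass to $F^l$ we need a bound on $\|\eta(u)\|_F$. The map $\zeta(y)=\sqrt{1-\rho(y)^2}\,y$ is smooth and Lipschitz, and $|\eta(y)|^2+|\zeta(y)|^2=|y|^2$. For $v\in(C_0^\infty)^l$, the quantity
$$\|v\|_F^2-\|Dv\|_2^2=\int\Big(\tfrac12\langle\hat b\sigma,D(|v|^2)\rangle+(c+c_2+1)|v|^2\Big)dm$$
is linear in $|v|^2$. Hence, for $u\in(C_0^\infty)^l$,
\begin{equation}\label{ims}
\|\eta(u)\|_F^2+\|\zeta(u)\|_F^2=\|u\|_F^2-\|Du\|_2^2+\|D\eta(u)\|_2^2+\|D\zeta(u)\|_2^2,
\end{equation}
and the right-hand side is at most a constant times $\|u\|_F^2$.

Now let $u\in F^l$, and take $u_n\in(C_0^\infty)^l$ with $u_n\to u$ in $F^l$. The sequence $\eta(u_n)$ is bounded in $F^l$ and tends to $\eta(u)$ in $L^2$. So $\eta(u)\in F^l$ and $\eta(u_n)\to\eta(u)$ weakly in $F^l$, whence $\A(u_n,\eta(u_n))\to\A(u,\eta(u))$. The right-hand side of (\ref{claim}) also converges, because $\rho$ is bounded and continuous.
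\end{proof}

\subsection{The Linear Equation}

Let $\hat F=C([0,T];L^2)\cap L^2(0,T;F)$ and $L^{1,2}=L^1(0,T;L^2)$. These are Banach spaces with the norms
$$\|u\|_T=\Big(\sup_{t\le T}\|u_t\|_2^2+\int_0^T\|u_t\|_F^2dt\Big)^{1/2},\qquad\|g\|_{1,2}=\int_0^T\|g_t\|_2dt .$$
For $\R^l$-valued data $\phi\in L^2$ and $g\in L^{1,2}$ we study
\begin{equation}\label{lin}
(\partial_t+L)u+g=0,\qquad u_T=\phi .
\end{equation}
The notions of solution are those of \cite{Z}.

\begin{definition}
A \emph{strong solution} is a function $u\in\hat F^l\cap L^1(0,T;\DL^l)$ that is $L^2$-differentiable on $[0,T]$, has $\partial_tu\in L^{1,2}$ and satisfies (\ref{lin}) a.e. A \emph{generalized solution} is a limit in $\hat F^l$ of strong solutions whose data tend to $(\phi,g)$ in $L^2\times L^{1,2}$.
\end{definition}

\begin{proposition}\label{linear}
Equation (\ref{lin}) has exactly one generalized solution, namely
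$$u_t=S(\phi,g)_t:=P_{T-t}\phi+\int_t^TP_{s-t}g_sds .$$
It satisfies
\begin{gather}
\|u_t\|_2^2+2\int_t^T\|u_s\|_F^2ds\le\|\phi\|_2^2+2\int_t^T(g_s+\lambda u_s,u_s)ds,\label{energy}\\
\|u\|_T\le M(\|\phi\|_2+\|g\|_{1,2}),\label{bound}
\end{gather}
where $M$ is independent of the data and also serves for all shorter time intervals. Moreover, the following maximum principle holds for every $R>0$. If $|\phi|\le R$ and
$$\langle g+\lambda u,u\rangle\le c_1|Du|^2\quad\text{a.e. on }\{|u|>R\},$$
then $\|u_t\|_\infty\le R$ for all $t$.
\end{proposition}

\begin{proof}
Call the data regular if $\phi\in(b\DL)^l$ and $g$ is a finite sum of terms $\chi(t)\psi(x)$ with $\chi\in C[0,T]$ and $\psi\in(b\DL)^l$. By (A4), regular data are dense in $L^2\times L^{1,2}$. For regular data, $u=S(\phi,g)$ lies in $C^1([0,T];L^2)\cap C([0,T];\DL^l)$ and solves (\ref{lin}), since this is true for any $C_0$-semigroup when $\phi\in\DL^l$ and $g\in C([0,T];\DL^l)$ (see \cite[Section 4.2]{Pa}). By (A4), $u$ is bounded. The first inequality of Lemma \ref{key}, applied to $u_t-u_s$, shows that $u\in C([0,T];F^l)$. So $u$ is a strong solution.

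Since $\eta$ is Lipschitz, $v\mapsto\|\theta(|v|)\|_2^2$ is a $C^1$ function on $L^2$ with gradient $2\eta(v)$. Differentiate $\|u_t\|_2^2$ and $\|\theta(|u_t|)\|_2^2$, insert $-\partial_tu=g+\lambda u-(\lambda-L)u$, and apply Lemma \ref{key}. This gives (\ref{energy}) and
\begin{equation}\label{trunc}
\|\theta(|u_t|)\|_2^2\le\|\theta(|\phi|)\|_2^2+2\int_t^T\!\!\int\rho(u)\Big(\langle g+\lambda u,u\rangle-c_1|Du|^2\Big)dm\,ds .
\end{equation}
The bound (\ref{bound}) follows from (\ref{energy}) and $\|u_t\|_2\le\sup_{s\le T}\|P_s\|\,(\|\phi\|_2+\|g\|_{1,2})$.

Now approximate arbitrary data by regular data. By (\ref{bound}) and linearity, the solutions converge in $\hat F^l$, and their limit is $S(\phi,g)$. So $S(\phi,g)$ is a generalized solution. The inequalities (\ref{energy})--(\ref{trunc}) pass to the limit, because $\theta$ and $\eta$ are Lipschitz and $\rho$ is bounded and continuous. Under the hypotheses of the maximum principle, the right-hand side of (\ref{trunc}) is at most $0$, so $\theta(|u_t|)=0$.

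For uniqueness, let $u$ be a strong solution and $\psi\in\mathcal D(L^*)^l$. The function $s\mapsto(u_s,P^*_{s-t}\psi)$ is differentiable on $[t,T]$, and its derivative equals the integrable function $-(P_{s-t}g_s,\psi)$ a.e. Integration gives $u=S(\phi,g)$. By (\ref{bound}), this identity extends to generalized solutions.
\end{proof}

\section{The Non-linear System}

Let $f:[0,T]\times\R^d\times\R^l\times(\R^l\otimes\R^k)\to\R^l$ be measurable, let $\phi\in L^2$, and put $f^0=f(\cdot,\cdot,0,0)$. We usually omit the arguments $(t,x)$.

\begin{definition}
A \emph{generalized solution} of (\ref{pde}) is a function $u\in\hat F^l$ such that $g=f(u,Du)$ belongs to $L^{1,2}$ and $u$ is a generalized solution of (\ref{lin}) with data $(\phi,g)$.
\end{definition}

This is a restatement of \cite[Definition 3.1]{Z}. By Proposition \ref{linear}, the last requirement is the mild equation $u=S(\phi,f(u,Du))$.

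\subsection{The Lipschitz Case}

\begin{proposition}\label{lip}
Suppose that $f^0\in L^{1,2}$ and that, for some $\Lambda\in L^1(0,T)$ and $C\ge0$,
$$|f(y,z)-f(y',z')|\le\Lambda_t|y-y'|+C|z-z'| .$$
Then (\ref{pde}) has a generalized solution.
\end{proposition}

\begin{proof}
For a closed interval $I\subset[0,T]$, let $\|\cdot\|_I$ and $S_I$ be the analogues on $I$ of $\|\cdot\|_T$ and $S$. By (\ref{coer}),
$$\int_I\|f(u,Du)-f(v,Dv)\|_2dt\le\Big(\int_I\Lambda_tdt+C\sqrt{|I|/c_1}\Big)\|u-v\|_I .$$
Taking $v=0$ shows that $f(u,Du)\in L^1(I;L^2)$. Divide $[0,T]$ into finitely many intervals on which the factor in brackets is less than $1/M$. On each of them, $u\mapsto S_I(\psi,f(u,Du))$ is a contraction for every terminal value $\psi\in L^2$, by (\ref{bound}). Take the fixed points in turn, backwards from $T$. By the semigroup property they join to a solution on $[0,T]$.
\end{proof}

\subsection{The Monotone Case}

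The hypotheses on the data are those of \cite{Z}.

\medskip
\noindent(H1) $|f(y,z)-f(y,z')|\le C|z-z'|$ for a constant $C$.

\noindent(H2) $\langle y-y',f(y,z)-f(y',z)\rangle\le\mu_t|y-y'|^2$ for a function $\mu\in L^1(0,T)$.

\noindent(H3) $f$ is continuous in $y$ for fixed $t,x,z$.

\noindent(H4) $f^{\prime,r}:=\sup_{|y|\le r}|f(y,0)-f^0|$ belongs to $L^{1,2}$ for every $r>0$.

\noindent(H5) $\phi\in L^2$ and $f^0\in L^2(dt\times m)$, and both are bounded.

\medskip
Replacing $\mu$ by $\mu^+$, we assume that $\mu\ge0$. The next lemma will give uniqueness, both bounds, and the convergence of the approximations.

\begin{lemma}\label{apriori}
There is a constant $K$, depending only on $T,C,c_1,\lambda$ and $\int_0^T\mu_tdt$, with the following property. Let $u=S(\phi,g)$ with $\phi\in L^2$ and $g\in L^{1,2}$, and suppose that
\begin{equation}\label{onesided}
\langle u,g\rangle\le\mu_t|u|^2+C|u||Du|+V|u|+W\quad\text{a.e.,}
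\end{equation}
where $0\le V\in L^2(dt\times m)$ and $0\le W\in L^1(dt\times m)$. Then
$$\|u\|_T^2\le K\Big(\|\phi\|_2^2+\int_0^T\!\!\int(V^2+W)\,dm\,dt\Big).$$
If $W=0$, then also $\|u\|_\infty\le K(\|\phi\|_\infty+\|V\|_\infty)$.
\end{lemma}

\begin{proof}
Put $\kappa=\lambda+1+C^2/(2c_1)$, $\beta_t=\int_0^t(\mu_s+\kappa)ds$, $K_0=e^{\beta_T}$ and $v_t=e^{\beta_t}u_t$. The function $s\mapsto P_{s-t}u_s=P_{T-t}\phi+\int_s^TP_{r-t}g_rdr$ is absolutely continuous on $[t,T]$. Integrating the derivative of $e^{\beta_s}P_{s-t}u_s$, we find that
$$v=S(K_0\phi,\tilde g),\qquad\tilde g=e^{\beta}g-(\mu+\kappa)v .$$
By (\ref{onesided}) and $C|v||Dv|\le\frac{c_1}2|Dv|^2+\frac{C^2}{2c_1}|v|^2$,
\begin{equation}\label{absorbed}
\langle\tilde g+\lambda v,v\rangle\le\frac{c_1}2|Dv|^2+|v|(K_0V-|v|)+K_0^2W .
\end{equation}
The middle term is at most $K_0^2V^2/4$. So (\ref{energy}) and (\ref{coer}) give
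$$\|v_t\|_2^2+\int_t^T\|v_s\|_F^2ds\le K_0^2\Big(\|\phi\|_2^2+\int_0^T\!\!\int\big(\tfrac12V^2+2W\big)dm\,ds\Big).$$
If $W=0$, then (\ref{absorbed}) shows that the maximum principle applies to $v$ for every $R>K_0\max(\|\phi\|_\infty,\|V\|_\infty)$. Since $\beta\ge0$, both assertions follow with $K=4K_0^2$.
\end{proof}

Set $h(y,z)=f(y,z)-\mu_ty$, so that (H2) reads
\begin{equation}\label{diss}
\langle y-y',h(y,z)-h(y',z)\rangle\le0 .
\end{equation}

\begin{lemma}[Yosida approximation]\label{yos}
Assume (H1)--(H3). For $\eps>0$, the equation $p=h(y+\eps p,z)$ has a unique solution $p=h^\eps(y,z)\in\R^l$. It is measurable in $(\eps,t,x,y,z)$ and has the following properties.

(i) $|h^\eps(y,z)|\le|h(y,z)|$.

(ii) $h^\eps$ satisfies (\ref{diss}), and $|h^\eps(y,z)-h^\eps(y',z')|\le\eps^{-1}|y-y'|+C|z-z'|$.

(iii) If $p=h^\eps(y,z)$ and $p'=h^\delta(y',z)$, then $\langle y-y',p-p'\rangle\le(\eps+\delta)|p||p'|$.
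\end{lemma}

\begin{proof}
The map $Q(p)=p-h(y+\eps p,z)$ is continuous, and $\langle Q(p)-Q(q),p-q\rangle\ge|p-q|^2$ by (\ref{diss}). In particular $\langle Q(p),p\rangle\ge0$ on a large sphere centred at $0$. By Brouwer's theorem, a continuous vector field with this property has a zero \cite[Section 9.1]{Ev}. Any zero $p$ satisfies
\begin{equation}\label{resid}
|p-q|\le|Q(q)|=|q-h(y+\eps q,z)|\qquad\text{for all }q\in\R^l,
\end{equation}
so it is unique. It is measurable because it is the limit, as $j\to\infty$, of the first point $q$ in a fixed enumeration of $\mathbb Q^l$ with $|Q(q)|<1/j$.

In (\ref{resid}), the choice $q=0$ gives (i), and $q=h^\eps(y,z')$ gives the Lipschitz bound in $z$. For $p,p'$ as in (iii), apply (\ref{diss}) at the points $y+\eps p$ and $y'+\delta p'$:
$$\langle y-y',p-p'\rangle\le-\langle\eps p-\delta p',p-p'\rangle .$$
This implies (iii). For $\delta=\eps$ the right-hand side is $-\eps|p-p'|^2$, which gives the rest of (ii).
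\end{proof}

By Remark \ref{compare}, the following theorem contains both Theorem 3.8 and Theorem 3.11 of \cite{Z}.

\begin{theorem}\label{main}
Let $m$ be any Borel measure on $\R^d$ that is finite on compact sets, and assume (A1)--(A4) and (H1)--(H5). Then (\ref{pde}) has exactly one generalized solution $u$. With the constant $K$ of Lemma \ref{apriori},
\begin{equation}\label{est}
\|u\|_T^2\le K\Big(\|\phi\|_2^2+\int_0^T\|f^0_t\|_2^2dt\Big),\qquad\|u\|_\infty\le K\big(\|\phi\|_\infty+\|f^0\|_\infty\big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Uniqueness.} By (H1) and (H2), the difference of two solutions satisfies the hypotheses of Lemma \ref{apriori} with terminal value $0$ and $V=W=0$. So it vanishes.

\medskip\noindent\emph{Approximation.} Denote the two right-hand sides in (\ref{est}) by $N^2$ and $R$. Put
$$G=|f^0|+f^{\prime,R},\qquad\gamma_t=1+\|G_t\|_2+N\mu_t,\qquad\eps_n(t)=\frac{4^{-n}}{\gamma_t},\qquad h_n=h^{\eps_n(t)} .$$
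By (H4) and (H5), $G\in L^{1,2}$ and $\gamma\in L^1(0,T)$; on the null set where $\gamma_t=\infty$ we redefine it as $1$. Lemma \ref{yos}(i) gives
\begin{equation}\label{dom}
|h_n(y,z)|\le G+\mu_t|y|+C|z|\qquad\text{for }|y|\le R .
\end{equation}
The function $f_n(y,z)=h_n(y,z)+\mu_ty$ satisfies the hypotheses of Proposition \ref{lip} with $\Lambda=4^n\gamma+\mu$. So there is $u_n\in\hat F^l$ with $u_n=S(\phi,g_n)$, where $g_n=f_n(u_n,Du_n)$. By Lemma \ref{yos}(ii) and (i),
$$\langle y,h_n(y,z)\rangle\le\langle y,h_n(0,z)\rangle\le|y|\,(|f^0|+C|z|).$$
Thus Lemma \ref{apriori} applies with $V=|f^0|$ and $W=0$, and
\begin{equation}\label{unif}
\|u_n\|_T\le N,\qquad\|u_n\|_\infty\le R .
\end{equation}

\medskip\noindent\emph{Convergence.} Let $U=u_n-u_{n+1}=S(0,g_n-g_{n+1})$, and put $p=h_n(u_n,Du_n)$ and $p'=h_{n+1}(u_{n+1},Du_n)$. By Lemma \ref{yos}(ii) and (iii),
$$\langle U,g_n-g_{n+1}\rangle\le\mu_t|U|^2+C|U||DU|+W,\qquad W=2\eps_n|p||p'| .$$
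By (\ref{dom}) and (\ref{unif}), both $\|p_t\|_2$ and $\|p'_t\|_2$ are at most $\gamma_t+C\|Du_{n,t}\|_2$ for a.e.\ $t$. Since $\gamma\ge1$,
$$\int_0^T\!\!\int W\,dm\,dt\le2\cdot4^{-n}\int_0^T\frac{(\gamma_t+C\|Du_{n,t}\|_2)^2}{\gamma_t}\,dt\le4^{1-n}\Big(\int_0^T\gamma_tdt+\frac{C^2N^2}{c_1}\Big).$$
Lemma \ref{apriori} now gives $\|u_n-u_{n+1}\|_T\le\mathrm{const}\cdot2^{-n}$. Hence $u_n$ converges in $\hat F^l$ to some $u$, and (\ref{est}) follows from (\ref{unif}). Moreover, $\bar u=|u_1|+\sum_n|u_{n+1}-u_n|$ satisfies $\sup_t\|\bar u_t\|_2<\infty$. So $u_n\to u$ a.e., and $|u_n|\le\bar u$.

\medskip\noindent\emph{The equation.} Put $p_n=h_n(u_n,Du)$. By (\ref{dom}),
$$|p_n|\le G+\mu\bar u+C|Du|\in L^{1,2}.$$
In particular $\eps_np_n\to0$ a.e., so (H3) gives $p_n=h(u_n+\eps_np_n,Du)\to h(u,Du)$ a.e. By dominated convergence, first in $x$ and then in $t$, this convergence also holds in $L^{1,2}$. Finally,
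$$|g_n-f(u,Du)|\le C|Du_n-Du|+|p_n-h(u,Du)|+\mu_t|u_n-u| ,$$
and each term on the right tends to $0$ in $L^{1,2}$. So $f(u,Du)\in L^{1,2}$, and letting $n\to\infty$ in $u_n=S(\phi,g_n)$ gives $u=S(\phi,f(u,Du))$.
\end{proof}

\end{document}
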